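\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\add}{add}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fE}{\mathfrak E}
\newcommand{\PP}{\mathbb P^2}

\title{On rigid complexes and silting mutation\\ over noncommutative projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a quadratic Artin--Schelter regular algebra of dimension three over an algebraically closed field, and let $A$ be its Beilinson algebra. We determine all the objects $T$ of the bounded derived category of $A$ such that $\Hom(T,T[1])=0$. They are direct sums of shifts of exceptional sheaves on the noncommutative plane defined by $S$, and their classification does not depend on $S$. We deduce that every presilting complex over $A$ can be completed to a silting complex, that silting mutation is transitive, and that the transitivity conjecture of Bondal and Polishchuk holds for every such plane. No assumption is made on the characteristic or on the point scheme of $S$.
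\end{abstract}

\section*{Introduction}

Throughout, $k$ is an algebraically closed field. Let $A$ be a finite dimensional $k$-algebra. The algebras derived equivalent to $A$ are the endomorphism algebras of the tilting complexes over $A$. These complexes belong to the larger class of silting complexes, in which any indecomposable summand can be exchanged by mutation \cite{AI}. Two basic questions about this class are the following.
\begin{center}
\hfill\textit{Can every silting complex be reached from $A$ by mutations?}\hfill$(Q_1)$
\end{center}
\begin{center}
\hfill\textit{Is every presilting complex a direct summand of a silting complex?}\hfill$(Q_2)$
\end{center}
Question $(Q_1)$ is parallel to the conjecture of Bondal and Polishchuk \cite{BP} that mutations and shifts act transitively on full exceptional collections. Aihara and Iyama answered $(Q_1)$ positively for local, hereditary and canonical algebras \cite{AI}. In general both questions have a negative answer: see \cite{Du} for $(Q_1)$ and \cite{LZ,JSW} for $(Q_2)$. The conjecture of Bondal and Polishchuk also fails in general \cite{CHS}. Such failures occur in geometry too. The answer to $(Q_2)$ is negative for a rational surface \cite{Ka,Kr}, and the conjecture fails for a smooth projective threefold \cite{No}.

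We study these questions for the Beilinson algebra $A$ of a quadratic Artin--Schelter regular algebra $S$ of dimension three. This is an algebra of global dimension two with three simple modules. Its bounded derived category is equivalent to $\cD=D^b(\qgr S)$, and $\qgr S$ is regarded as the category of coherent sheaves on a noncommutative projective plane. Call an object $T$ \emph{rigid} if $\Hom(T,T[1])=0$. This is weaker than being presilting. Let $\fE\subset\mathbb Q$ be the set of slopes of exceptional bundles on the complex projective plane $\PP$, as determined by Dr\'ezet and Le Potier \cite{DL}. Our main result classifies the rigid objects of $\cD$.

\begin{Thm}\label{main}
Let $S$ be a quadratic Artin--Schelter regular algebra of dimension three.
\begin{enumerate}
\item For each $\alpha\in\fE$ there is, up to isomorphism, exactly one exceptional sheaf $E_\alpha\in\qgr S$ of slope $\alpha$. There are no other exceptional sheaves.
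\item Every rigid object of $\cD$ is a direct sum of objects $E_\alpha[n]$.
\item The graded space $\Ext^*(E_\alpha,E_\beta)$ is concentrated in degree $0$ if $\alpha\leqslant\beta$, in degree $1$ if $\alpha-3<\beta<\alpha$, and in degree $2$ if $\beta\leqslant\alpha-3$. Its dimension does not depend on $S$.
\end{enumerate}
\end{Thm}

This answers both questions.

\begin{Cor}\label{corsilt}
The basic presilting objects of $\cD$ are the objects $F_1[n_1]\oplus\dots\oplus F_m[n_m]$, where $(F_1,\dots,F_m)$ is an exceptional collection of sheaves and $n_1\leqslant\dots\leqslant n_m$. Moreover:
\begin{enumerate}
\item such an object is a direct summand of a silting object, and it is silting if and only if $m=3$;
\item any two basic silting objects are connected by irreducible mutations;
\item any two full exceptional collections are connected by mutations and shifts.
\end{enumerate}
\end{Cor}

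Since Theorem~\ref{main} involves only first self-extensions, it also applies to modules of any projective dimension.

\begin{Cor}\label{cormod}
Let $B$ be a finite dimensional algebra derived equivalent to $A$.
\begin{enumerate}
\item $B$ is Morita equivalent to $\End(F_1\oplus F_2\oplus F_3)$ for a full exceptional collection of sheaves $(F_1,F_2,F_3)$. In particular $B$ is triangular.
\item An indecomposable $B$-module $M$ with $\Ext^1_B(M,M)=0$ is exceptional. Among such modules, it is determined by its dimension vector.
\end{enumerate}
\end{Cor}

The closest earlier results concern commutative surfaces. Exceptional bundles on $\PP$ are classified in \cite{DL,GR,Ru}, and Dr\'ezet proved that a rigid bundle on $\PP$ is a direct sum of exceptional ones \cite{Dr}. Kuleshov and Orlov extended this theory to del Pezzo surfaces \cite{KO}. There, following Gorodentsev \cite{Go}, exceptional objects are shown to be shifted sheaves by means of an anticanonical curve. Recently, geometric helices on del Pezzo surfaces were shown to be related by tilting and other elementary operations \cite{Bo,NV}. For noncommutative planes, helices are studied in \cite{BP,AOU} and stable sheaves in \cite{NS}.

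Our treatment of sheaves follows Dr\'ezet, Le Potier and Mukai \cite{Mu}. The step from sheaves to complexes is Proposition~\ref{split}. It compares the extreme Harder--Narasimhan factors of two consecutive cohomology sheaves and uses no anticanonical curve. This is why the point scheme plays no role and why the vanishing of $\Hom(T,T[1])$ is enough.

Section~\ref{s1} collects the definitions and the quoted results. Section~\ref{s2} describes the Harder--Narasimhan filtration of a rigid sheaf, and Section~\ref{s3} shows that a rigid complex is the sum of its shifted cohomology sheaves. In Section~\ref{s4} we compare exceptional collections with those on $\PP$. Theorem~\ref{main} is proved in Section~\ref{s5}, and the two corollaries in Section~\ref{s6}.

\section{Definitions and preliminary results}\label{s1}

\textbf{Exceptional and silting objects} (see \cite{AI,BP}). Consider a Hom-finite Krull--Schmidt triangulated $k$-category. An object $E$ is \emph{exceptional} if $\End(E)=k$ and $\Hom(E,E[i])=0$ for $i\neq0$. A sequence $(E_1,\dots,E_m)$ of exceptional objects is an \emph{exceptional collection} if $\Hom(E_j,E_i[n])=0$ for all $n$ whenever $j>i$. It is \emph{full} if it generates the category. An exceptional pair $(E,F)$ has two mutations $(L,E)$ and $(F,R)$, defined by the triangles
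\[
L\to\RHom(E,F)\otimes E\to F\to L[1],\qquad E\to\RHom(E,F)^*\otimes F\to R\to E[1].
\]
Mutating two adjacent terms of a (full) exceptional collection gives a (full) exceptional collection.

An object $T$ is \emph{presilting} if $\Hom(T,T[i])=0$ for all $i>0$. It is \emph{silting} if moreover it lies in no proper thick subcategory. A silting object is \emph{tilting} if $\Hom(T,T[i])=0$ for $i<0$ as well. Let $T=X\oplus U$ be a basic silting object with $X$ indecomposable, and let $Y$ be the cone of the minimal left $\add U$-approximation of $X$. Then $Y\oplus U$ is a basic silting object \cite{AI}. This operation and its inverse are the \emph{irreducible mutations}.

\medskip
\textbf{Noncommutative planes.} We fix an Artin--Schelter regular algebra $S$ of dimension three with three generators of degree one and three quadratic relations. It is noetherian and has Hilbert series $(1-t)^{-3}$ \cite{ATV}. Let $\cA=\qgr S$ be the quotient of the category of finitely generated graded $S$-modules by the finite dimensional ones. We call its objects \emph{sheaves}, we write $\cO(n)$ for the image of $S(n)$, and we put $\cD=D^b(\cA)$. The Hilbert polynomial $h_F$ of a sheaf $F$ is that of any graded module representing it. It is additive on short exact sequences, and $h_F(n)>0$ for $n\gg0$ if $F\neq0$. We use the following known facts.
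\begin{enumerate}
\item[(P1)] $\cA$ is noetherian and Ext-finite. The spaces $\Ext^i(\cO(m),\cO(n))$ have the same dimensions as on $\PP$ \cite[Sections 7 and 8]{AZ}.
\item[(P2)] There are functorial isomorphisms $\Ext^i(E,F)\simeq\Ext^{2-i}(F,\omega E)^*$. Here $\omega$ is the autoequivalence of $\cA$ given by the shift $(-3)$ followed by the twist by a graded automorphism of $S$ \cite[Appendix A]{DV}. In particular $\Ext^i=0$ for $i>2$, and $h_{\omega F}(n)=h_F(n-3)$.
\item[(P3)] $(\cO,\cO(1),\cO(2))$ is a full exceptional collection. Its direct sum is a tilting object whose endomorphism algebra is the Beilinson algebra $A$ \cite{BP,MM}.
\end{enumerate}

\medskip
\textbf{Numerical invariants.} By (P1) and (P3), sending $[\cO(i)]$ to $[\cO_{\PP}(i)]$ for $i=0,1,2$ defines an isomorphism $K_0(\cA)\simeq K_0(\PP)$. It preserves Hilbert polynomials and the Euler form $\chi$. We use it to define the rank $r$, the degree $d$ and the number $\mathrm{ch}_2\in\frac12\mathbb Z$ of an object of $\cD$. Sheaves have nonnegative rank. The Riemann--Roch theorem on $\PP$ gives
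\begin{equation}\label{self}
\chi(F,F)=r^2+2r\,\mathrm{ch}_2-d^2 .
\end{equation}
Put $P(x)=\frac12(x+1)(x+2)$. If $r(F)>0$, the slope of $F$ is $\mu(F)=d/r$. Its discriminant $\Delta(F)$ is defined by writing the reduced Hilbert polynomial $p_F=h_F/r$ as $p_F(n)=P(n+\mu(F))-\Delta(F)$. For $E$ and $F$ of positive rank we have
\begin{equation}\label{RR}
\chi(E,F)=r(E)\,r(F)\,\bigl(P(\mu(F)-\mu(E))-\Delta(E)-\Delta(F)\bigr).
\end{equation}

\medskip
\textbf{Stability.} Polynomials are ordered by their values at large integers. A sheaf is \emph{torsion-free} if it has no nonzero subsheaf of rank zero. A nonzero torsion-free sheaf $F$ is \emph{semistable} (resp.\ \emph{stable}) if $p_{F'}\leqslant p_F$ (resp.\ $p_{F'}<p_F$) for every proper nonzero subsheaf $F'$.

The standard properties of these notions hold in $\cA$, because their proofs use only noetherianity and the above properties of $h$ (see \cite{Ru2}, \cite[Chapter 1]{HL} and \cite{NS}). A torsion-free sheaf has a Harder--Narasimhan filtration. A semistable sheaf has a filtration whose factors are stable with the same reduced Hilbert polynomial. If $E$ and $F$ are semistable and $\Hom(E,F)\neq0$, then $p_E\leqslant p_F$, and so $\mu(E)\leqslant\mu(F)$. A nonzero morphism between stable sheaves with the same reduced Hilbert polynomial is an isomorphism. In particular, a stable sheaf has only scalar endomorphisms.

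By (P2), the functor $\omega$ preserves (semi)stability and lowers slopes by $3$. Hence, for semistable $E$ and $F$,
\begin{equation}\label{ext2}
\Ext^2(E,F)=0\qquad\text{if }\mu(F)>\mu(E)-3 .
\end{equation}

\medskip
\textbf{Exceptional bundles on $\PP$.} Every exceptional sheaf on $\PP$ is a stable bundle and is determined by its slope. For $\alpha\in\fE$ we denote this bundle by $V_\alpha$. Its rank $r_\alpha$ is the denominator of $\alpha$. We need three classical results.

\begin{thm}\label{classical}
\begin{enumerate}
\item[(a)] {\rm(\cite{GR,Ru,KO})} Every exceptional collection of sheaves on $\PP$ is a subcollection of a full one. Every full one is obtained from $(V_0,V_1,V_2)$ by mutations, up to shifts.
\item[(b)] {\rm(\cite[Th\'eor\`eme A]{DL})} For every $\mu\in\mathbb Q$ there is $\alpha\in\fE$ with $|\mu-\alpha|<x_\alpha$, where $x_\alpha\in(0,1)$ is the smaller root of $x^2-3x+r_\alpha^{-2}$.
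\item[(c)] {\rm(\cite{DL,Dr})} Let $\beta\in\fE\setminus\mathbb Z$. There are $\beta_-<\beta<\beta_+$ in $\fE$ such that $(V_{\beta_-},V_\beta,V_{\beta_+})$ is an exceptional collection, $r_{\beta_\pm}<r_\beta$, and $r_\gamma>r_\beta$ for every $\gamma\in\fE\cap(\beta_-,\beta_+)$ other than $\beta$.
\end{enumerate}
\end{thm}

In (c), the slopes $\beta_\pm$ are the two parents of $\beta$ in the dyadic construction of $\fE$.

We end this section with a form of Mukai's lemma \cite{Mu}.

\begin{lem}\label{mukai}
Let $0\to F'\xrightarrow{u}F\to F''\to0$ be exact in $\cA$, and assume that $\Hom(F',F'')=0$ and $\Ext^2(F'',F')=0$. If $F$ is rigid, then so are $F'$ and $F''$.
\end{lem}

\begin{proof}
Let $a\in\Ext^1(F',F')$. Since $\Ext^2(F'',F')=0$, we can write $a=bu$ with $b\in\Ext^1(F,F')$. Then $ub\in\Ext^1(F,F)=0$, so $ua=0$. The map $\Ext^1(F',F')\to\Ext^1(F',F)$ is injective because $\Hom(F',F'')=0$. Thus $a=0$. The proof for $F''$ is dual.
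\end{proof}

\section{The Harder--Narasimhan filtration of a rigid sheaf}\label{s2}

We begin with morphisms between stable exceptional sheaves.

\begin{lem}\label{hom}
Let $E$ and $F$ be stable exceptional sheaves. Then $\Hom(E,F)\neq0$ if and only if $\mu(E)\leqslant\mu(F)$. If $\mu(E)=\mu(F)$, then $E\simeq F$.
\end{lem}

\begin{proof}
Since $\chi(E,E)=1$, formula \eqref{RR} gives
\begin{equation}\label{delta}
\Delta(E)=\tfrac12\bigl(1-r(E)^{-2}\bigr)<\tfrac12 ,
\end{equation}
and likewise for $F$. Assume that $\mu(E)\leqslant\mu(F)$. Then $P(\mu(F)-\mu(E))\geqslant1$, so $\chi(E,F)>0$. As $\Ext^2(E,F)=0$ by \eqref{ext2}, we get $\Hom(E,F)\neq0$. The converse follows from stability.

By \eqref{self}, the rank and the degree of an exceptional sheaf are coprime. So the slope determines the rank, and by \eqref{delta} it also determines the discriminant. If $\mu(E)=\mu(F)$, we therefore have $p_E=p_F$, and a nonzero morphism $E\to F$ is an isomorphism.
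\end{proof}

\begin{prop}\label{HN}
A nonzero rigid sheaf $F$ has a filtration $0=F_0\subset F_1\subset\dots\subset F_s=F$ with $F_j/F_{j-1}\simeq G_j^{\oplus a_j}$, where $a_j\geqslant1$, the sheaves $G_j$ are stable and exceptional, and $\mu(G_1)>\dots>\mu(G_s)$.
\end{prop}

\begin{proof}
Note first that a nonzero rigid sheaf $G$ satisfies $\chi(G,G)>0$.

\emph{The sheaf $F$ is torsion-free.} Let $F'$ be the largest subsheaf of rank zero, and put $F''=F/F'$. Both $F''$ and $\omega F''$ are torsion-free. Hence $\Hom(F',F'')=0$ and $\Ext^2(F'',F')\simeq\Hom(F',\omega F'')^*=0$. By Lemma~\ref{mukai}, $F'$ is rigid. But $\chi(F',F')\leqslant0$ by \eqref{self}, so $F'=0$.

\emph{The Harder--Narasimhan factors are rigid.} Let $F_1$ be the first term of the Harder--Narasimhan filtration. All the Harder--Narasimhan factors of $F/F_1$ and of $\omega(F/F_1)$ have reduced Hilbert polynomial smaller than $p_{F_1}$. So Lemma~\ref{mukai} applies again, and $F_1$ and $F/F_1$ are rigid. The claim follows by induction.

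\emph{Each factor is a power of a stable exceptional sheaf.} Let $G$ be semistable and rigid. Since $\chi(G,G)>0$, we have $\Delta(G)<\frac12$. Two stable factors $E,E'$ of $G$ have the same slope and discriminant as $G$. Hence $\chi(E,E')>0$ by \eqref{RR}, and $\Ext^2(E,E')=0$ by \eqref{ext2}. It follows that $\Hom(E,E')\neq0$, so $E\simeq E'$. Moreover $0<\chi(E,E)=1-\dim\Ext^1(E,E)$. Thus $E$ is exceptional, and $G$ is a direct sum of copies of $E$.

Finally, the sheaves $G_j$ have strictly decreasing reduced Hilbert polynomials. By Lemma~\ref{hom} their slopes are distinct, hence strictly decreasing.
\end{proof}

With the notation of Proposition~\ref{HN}, we write $F^+=G_1$ and $F^-=G_s$. Thus $F^+$ is a subsheaf of $F$ and $F^-$ is a quotient of $F$.

\section{Splitting of rigid complexes}\label{s3}

Let $T\in\cD$ and put $H^i=H^i(T)$. The truncation of $T$ to the degrees $i-1$ and $i$ defines a class $\kappa_i\in\Ext^2(H^i,H^{i-1})$. There is a spectral sequence
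\[
E_2^{p,q}=\bigoplus_i\Ext^p(H^i,H^{i+q})\ \Longrightarrow\ \Hom(T,T[p+q]).
\]
Its differential sends $f\in\Hom(H^i,H^{i+q})$ to $d_2f=\pm\,\kappa_{i+q}\circ f\pm f[2]\circ\kappa_{i+1}$ (see \cite[Section 3]{IU}). By (P2), only the columns $p=0,1,2$ can be nonzero. Therefore, if $T$ is rigid, then
\begin{equation}\label{ss}
E_2^{1,0}=0\qquad\text{and}\qquad d_2\colon E_2^{0,1}\to E_2^{2,0}\ \text{ is injective.}
\end{equation}

\begin{prop}\label{split}
If $T$ is rigid, then every $H^i$ is rigid and $T\simeq\bigoplus_iH^i[-i]$.
\end{prop}

\begin{proof}
The first assertion is the equality $E_2^{1,0}=0$. We now show that all the classes $\kappa_i$ vanish.

Suppose that $\kappa_i\neq0$, and put $N=H^{i-1}$ and $M=H^i$. By (P2) we have $\Hom(N,\omega M)\neq0$. Apply Proposition~\ref{HN} to $N$ and $M$. Some factor of $N$ has a nonzero morphism to some factor of $\omega M$, and so
\[
\mu(N^-)\leqslant\mu(M^+)-3 .
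\]
By Lemma~\ref{hom} there is a nonzero morphism $N^-\to M^+$. The composition
\[
f\colon N\twoheadrightarrow N^-\longrightarrow M^+\hookrightarrow M
\]
is then a nonzero element of $E_2^{0,1}$. Consider the two components of $d_2f$.
\begin{enumerate}
\item[-] The class $\kappa_i\circ f\in\Ext^2(N,N)$ comes from $\Ext^2(N^-,N)$. All the factors of $N$ have slope at least $\mu(N^-)$, so this space is zero by \eqref{ext2}.
\item[-] The class $f[2]\circ\kappa_i\in\Ext^2(M,M)$ comes from $\Ext^2(M,M^+)$. All the factors of $M$ have slope at most $\mu(M^+)$, so this space is zero by \eqref{ext2}.
\end{enumerate}
Hence $d_2f=0$, which contradicts \eqref{ss}. So $\kappa_i=0$ for all $i$.

We conclude by showing, by induction on $m$, that $\tau_{\leqslant m}T\simeq\bigoplus_{j\leqslant m}H^j[-j]$. Assume this for $m-1$. The connecting morphism of the triangle $\tau_{\leqslant m-1}T\to\tau_{\leqslant m}T\to H^m[-m]\to$ then lies in
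\[
\bigoplus_{j<m}\Ext^{m-j+1}(H^m,H^j)=\Ext^2(H^m,H^{m-1}).
\]
It corresponds to $\kappa_m=0$, so the triangle splits.
\end{proof}

\begin{cor}\label{exc}
Every exceptional object of $\cD$ is a shift of a stable exceptional sheaf.
\end{cor}

\begin{proof}
An exceptional object is rigid and indecomposable. By Proposition~\ref{split} it is a shift of a sheaf $F$. If $s\geqslant2$ in Proposition~\ref{HN}, Lemma~\ref{hom} gives a nonzero endomorphism $F\twoheadrightarrow F^-\to F^+\hookrightarrow F$ which is not surjective. This contradicts $\End(F)=k$. So $s=1$, and $a_1=1$ because $F$ is indecomposable.
\end{proof}

\section{Comparison of the exceptional collections in $\cA$ and on $\PP$}\label{s4}

The effect of a mutation on Grothendieck classes depends only on the Euler form. Let us apply the same sequence of mutations to $(\cO,\cO(1),\cO(2))$ and to $(V_0,V_1,V_2)$. By Corollary~\ref{exc}, the terms of the first resulting collection are shifts of sheaves of positive rank. These sheaves have the same classes as the corresponding bundles on $\PP$.

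By Theorem~\ref{classical}(a), we obtain in this way an exceptional sheaf $E_\alpha\in\cA$ with the class of $V_\alpha$, for every $\alpha\in\fE$. By Lemma~\ref{hom} and Corollary~\ref{exc}, it is the only exceptional sheaf of slope $\alpha$. In particular $E_n=\cO(n)$ for $n\in\mathbb Z$, and $\omega E_\alpha\simeq E_{\alpha-3}$.

\begin{prop}\label{all}
Every exceptional sheaf in $\cA$ is isomorphic to $E_\alpha$ for some $\alpha\in\fE$.
\end{prop}

\begin{proof}
We use the argument of \cite{DL}. Let $F$ be an exceptional sheaf. It is stable by Corollary~\ref{exc}. Choose $\alpha\in\fE$ as in Theorem~\ref{classical}(b), so that $x=|\mu(F)-\alpha|<x_\alpha$. It suffices to show that $x=0$.

Suppose that $x>0$. Write $\{G,G'\}=\{F,E_\alpha\}$ with $\mu(G)-\mu(G')=x$. Then $\Hom(G,G')=0$ by stability and $\Ext^2(G,G')=0$ by \eqref{ext2}, so $\chi(G,G')\leqslant0$. On the other hand, \eqref{RR} and \eqref{delta} give
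\[
\frac{2\chi(G,G')}{r_\alpha\, r(F)}=x^2-3x+r_\alpha^{-2}+r(F)^{-2}>0 .
\]
This is a contradiction.
\end{proof}

\begin{prop}\label{coll}
A sequence $(E_{\alpha_1},\dots,E_{\alpha_m})$ is an exceptional collection if and only if $(V_{\alpha_1},\dots,V_{\alpha_m})$ is one. In this case $\alpha_1<\dots<\alpha_m<\alpha_1+3$, and it is a subcollection of a full exceptional collection obtained from $(\cO,\cO(1),\cO(2))$ by mutations and shifts.
\end{prop}

\begin{proof}
Let $(E_\alpha,E_\beta)$ be an exceptional pair. Then $\Hom(E_\beta,E_\alpha)=0$, and $\Hom(E_\alpha,E_{\beta-3})\simeq\Ext^2(E_\beta,E_\alpha)^*=0$. By Lemma~\ref{hom} this means that $\alpha<\beta<\alpha+3$. Stability on $\PP$ now gives $\Hom(V_\beta,V_\alpha)=0$ and $\Ext^2(V_\beta,V_\alpha)=0$. Since $\chi(V_\beta,V_\alpha)=\chi(E_\beta,E_\alpha)=0$, the pair $(V_\alpha,V_\beta)$ is exceptional.

Conversely, by Theorem~\ref{classical}(a), an exceptional collection of bundles on $\PP$ is a subcollection of an iterated mutation of $(V_0,V_1,V_2)$, up to shifts. Applying the same mutations in $\cD$ proves the remaining assertions.
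\end{proof}

The next lemma describes the mutations of a pair.

\begin{lem}\label{pair}
Let $(E,F)$ be an exceptional pair of sheaves. Then $\Ext^i(E,F)=0$ for $i\neq0$, and its mutations $(L,E)$ and $(F,R)$ are given by exact sequences of sheaves
\[
0\to L\to\Hom(E,F)\otimes E\to F\to0,\qquad 0\to E\to\Hom(E,F)^*\otimes F\to R\to0 .
\]
\end{lem}

\begin{proof}
Let $r$ and $s$ be the ranks of $E$ and $F$, and put $\gamma=\mu(F)-\mu(E)>0$. By \eqref{RR} and \eqref{delta}, the equality $\chi(F,E)=0$ reads
\[
3\gamma=\gamma^2+r^{-2}+s^{-2}.
\]
It also gives $h:=\chi(E,F)=rs\,(P(\gamma)-P(-\gamma))=3rs\gamma$. Hence $hr>s$ and $hs>r$. In other words, the objects $L$ and $R$ have positive rank.

We have $\Ext^2(E,F)=0$ by \eqref{ext2}. So $L$ has cohomology only in degrees $0$ and $1$, and there is an exact sequence
\[
0\to H^0(L)\to\Hom(E,F)\otimes E\to F\to H^1(L)\to\Ext^1(E,F)\otimes E\to0 .
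\]
By Corollary~\ref{exc}, $L$ has only one nonzero cohomology sheaf. As its rank is positive, $H^1(L)=0$. This gives $\Ext^1(E,F)=0$ and the first sequence. In the same way, $R$ has cohomology only in degrees $-1$ and $0$, and it has positive rank. So $H^{-1}(R)=0$, which gives the second sequence.
\end{proof}

\section{Classification of the rigid objects}\label{s5}

It remains to split the filtration of Proposition~\ref{HN}. On $\PP$ the following vanishing is due to Dr\'ezet \cite{Dr}.

\begin{prop}\label{ext1}
If $\alpha\leqslant\beta$ in $\fE$, then $\Ext^1(E_\alpha,E_\beta)=0$.
\end{prop}

\begin{proof}
We argue by induction on $r_\alpha+r_\beta$. The statement is clear if $\alpha=\beta$, and it follows from (P1) if $\alpha$ and $\beta$ are integers. In the remaining cases we use Theorem~\ref{classical}(c), which transfers to $\cA$ by Proposition~\ref{coll}.

Assume first that $r_\alpha\leqslant r_\beta$. Then $\beta\notin\mathbb Z$ and $\alpha\leqslant\beta_-$. Lemma~\ref{pair} gives an exact sequence $0\to L\to E_{\beta_-}^{\oplus h}\to E_\beta\to0$, and hence an exact sequence
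\[
\Ext^1(E_\alpha,E_{\beta_-})^{\oplus h}\to\Ext^1(E_\alpha,E_\beta)\to\Ext^2(E_\alpha,L).
\]
The first term vanishes by induction. Since $(L,E_{\beta_-})$ is an exceptional pair of sheaves, Proposition~\ref{coll} gives $\mu(L)>\beta_--3\geqslant\alpha-3$. So the last term vanishes by \eqref{ext2}.

Assume now that $r_\alpha>r_\beta$. Then $\alpha\notin\mathbb Z$ and $\alpha_+\leqslant\beta$. The exact sequence $0\to E_\alpha\to E_{\alpha_+}^{\oplus h}\to R\to0$ of Lemma~\ref{pair} gives
\[
\Ext^1(E_{\alpha_+},E_\beta)^{\oplus h}\to\Ext^1(E_\alpha,E_\beta)\to\Ext^2(R,E_\beta).
\]
The first term vanishes by induction. The last one vanishes because $\mu(R)-3<\alpha_+\leqslant\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part 1 was proved in Section~\ref{s4}; see Proposition~\ref{all}.

For part 2, Proposition~\ref{split} reduces us to a rigid sheaf $F$. Consider the filtration of Proposition~\ref{HN}. By Proposition~\ref{all}, each $G_j$ is one of the sheaves $E_\alpha$. For $j>i$ we have $\mu(G_j)<\mu(G_i)$, so $\Ext^1(G_j,G_i)=0$ by Proposition~\ref{ext1}. Therefore the filtration splits.

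For part 3, the case $\alpha\leqslant\beta$ follows from Proposition~\ref{ext1} and \eqref{ext2}. The case $\beta\leqslant\alpha-3$ follows from this one, since $\Ext^i(E_\alpha,E_\beta)\simeq\Ext^{2-i}(E_\beta,E_{\alpha-3})^*$. If $\alpha-3<\beta<\alpha$, then $\Hom$ and $\Ext^2$ vanish by stability and \eqref{ext2}. In all three cases the total dimension is $|\chi(V_\alpha,V_\beta)|$.
\end{proof}

\section{Silting objects and their mutations}\label{s6}

\begin{proof}[Proof of Corollary~\ref{corsilt}]
Let $T$ be a basic presilting object. By Theorem~\ref{main}, its indecomposable summands are shifts of sheaves $E_\alpha$. Let $E_\alpha[m]$ and $E_\beta[n]$ be two of them, with $\alpha\leqslant\beta$. By Lemma~\ref{hom},
\[
\Hom\bigl(E_\alpha[m],E_\beta[n][m-n]\bigr)=\Hom(E_\alpha,E_\beta)\neq0 .
\]
Hence $m\leqslant n$. By symmetry, two summands with the same slope coincide. If $\alpha<\beta$, then $\Hom(E_\beta,E_\alpha)=0$, and for $j\geqslant1$ we have
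\[
\Ext^j(E_\beta,E_\alpha)=\Hom\bigl(E_\beta[n],E_\alpha[m][n-m+j]\bigr)=0 .
\]
So the underlying sheaves, ordered by slope, form an exceptional collection, and the shifts are weakly increasing. Conversely, every object of this form is presilting by Lemma~\ref{pair}.

\emph{Part 1.} By Proposition~\ref{coll}, the collection $(F_1,\dots,F_m)$ is a subcollection of a full exceptional collection of three sheaves. We choose shifts of the added terms so that the three shifts are weakly increasing. The resulting object is presilting and generates $\cD$, so it is silting. If $m=3$, nothing is added. If $m<3$, the object is not silting, because the classes of the indecomposable summands of a silting object generate $K_0(\cD)\simeq\mathbb Z^3$ \cite{AI}.

\emph{Part 3.} A full exceptional collection has three terms, and they are shifts of sheaves by Corollary~\ref{exc}. So the assertion follows from Proposition~\ref{coll}.

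\emph{Part 2.} Let $\mathbb F=(F_1,F_2,F_3)$ be a full exceptional collection of sheaves. For $n_1\leqslant n_2\leqslant n_3$, put
\[
T(\mathbb F;n_1,n_2,n_3)=F_1[n_1]\oplus F_2[n_2]\oplus F_3[n_3].
\]
Suppose that $i=3$ or that $n_i<n_{i+1}$. By Lemma~\ref{pair}, the object $F_i[n_i]$ then has no nonzero morphism to the other two summands. So the mutation at $F_i[n_i]$ replaces $n_i$ by $n_i+1$. Raising first $n_3$, then $n_2$, then $n_1$, we connect $T(\mathbb F;n_1,n_2,n_3)$ to $T(\mathbb F;N,N,N)$ for any $N\geqslant n_3$. Hence all the silting objects with the same $\mathbb F$ are connected.

Now let $\mathbb F'$ be obtained from $\mathbb F$ by replacing $(F_i,F_{i+1})$ with its mutation $(F_{i+1},R)$. Take $T=T(\mathbb F;0,0,1)$ if $i=1$, and $T=T(\mathbb F;0,0,0)$ if $i=2$. Among the other summands of $T$, only $F_{i+1}$ receives a nonzero morphism from $F_i$. The minimal left approximation of $F_i$ is therefore $F_i\to\Hom(F_i,F_{i+1})^*\otimes F_{i+1}$. By Lemma~\ref{pair} its cone is $R$. So the mutation of $T$ at $F_i$ is a silting object with underlying collection $\mathbb F'$. Together with part 3, this proves part 2.
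\end{proof}

\begin{proof}[Proof of Corollary~\ref{cormod}]
Fix a triangle equivalence $D^b(\operatorname{mod}B)\simeq\cD$. We may assume that $B$ is basic. The image of $B$ is a tilting object. By Corollary~\ref{corsilt} it has the form $T(\mathbb F;n_1,n_2,n_3)$. Since $\Hom(F_i,F_j)\neq0$ for $i<j$, the vanishing of negative extensions forces $n_1=n_2=n_3$. This proves part 1.

Let $M$ be as in part 2. By Theorem~\ref{main} its image is $E_\alpha[n]$ for some $\alpha$ and $n$, so $M$ is exceptional. The dimension vector of $M$ determines the class $(-1)^n[E_\alpha]$, and hence $\alpha$. At most one shift of $E_\alpha$ corresponds to a $B$-module, so $n$ is determined as well.
\end{proof}

\section*{Final remark}

Our results cover noncommutative planes only. The proof of Proposition~\ref{split} needs a nonzero morphism $N^-\to M^+$. We obtained it from Lemma~\ref{hom}, which depends on the first Chern class being a single integer. For cubic Artin--Schelter regular algebras, and for the other noncommutative del Pezzo surfaces, there may be rigid sheaves of rank zero and non-isomorphic exceptional sheaves of equal slope. We do not settle $(Q_1)$ and $(Q_2)$ for these surfaces, nor for projective spaces of dimension at least three.

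\end{document}
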